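\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[left=30mm, right=30mm, top=25mm, bottom=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\trop}{\operatorname{trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
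\newcommand{\Rbar}{\overline{\R}}
\newcommand{\one}{\bm{1}}

\title{How to tropicalize a convex body over a valued field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El Maazouz showed that the tropicalization of a lattice over generalized Puiseux series is a polyhedral complex determined by its entropy vector. We extend this to bounded absolutely convex subsets of $K^n$, where $K$ is $\R$, $\C$, or any field with a nontrivial non-Archimedean absolute value. For each $K$ and $n$ we find the exact worst-case distance between the tropicalization and the complex. Over a local field with residue field $\F_q$, it is the least integer $d\geq 0$ with $n<q^d(q+1)$. This rests on a sharp non-Archimedean plank theorem, which we prove with Lubin--Tate formal groups. Over $\R$ and $\C$ it is $\log\frac{n+\sqrt{n^2+4n-4}}{2}$. The same constant measures how well the complex built from the volumes of the coordinate projections of a real symmetric convex body approximates its amoeba.
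\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is either $\R$ or $\C$ with the usual absolute value, or a field with a nontrivial non-Archimedean absolute value. In both cases we put
\[
\val(a):=-\log|a|\in\Rbar:=\R\cup\{\infty\},\qquad \Gamma:=\val(K^\times),\qquad \Gamma_\infty:=\Gamma\cup\{\infty\}.
\]
A discrete value group is normalized to be $\Z$, so the closure $\widehat\Gamma$ of $\Gamma$ in $\R$ is $\Z$ or $\R$. A non-Archimedean $K$ has valuation ring $\Ocal$ and residue field $\kappa$, and it need not be complete. Valuations, minima and inequalities of vectors are taken coordinatewise. We write $\one$ for the all-ones vector, $Jj$ for $J\cup\{j\}$, and $\dist$ for the Hausdorff distance in $\R^n$ with respect to the maximum norm.

\subsection{Convex bodies}

Convex combinations will have their coefficients in the set
\[
\B^m:=\begin{cases}\Ocal^m & \text{if $K$ is non-Archimedean},\\
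\{y\in K^m: |y_1|+\dots+|y_m|\leq 1\} & \text{if } K=\R,\C.\end{cases}
\]

\begin{definition}
A \emph{body} is a bounded set $C\subset K^n$, closed if $K=\R,\C$, that lies in no coordinate hyperplane and contains $\sum_i y_ix^{(i)}$ whenever $x^{(1)},\dots,x^{(m)}\in C$ and $y\in\B^m$. Its \emph{rank} is the dimension of its span. We set
\[
\trop(C):=\{\val(x):x\in C\}\subset\Rbar^n,\qquad \trop^\circ(C):=\trop(C)\cap\R^n.
\]
\end{definition}

Non-Archimedean bodies are bounded $\Ocal$-modules, and the finitely generated ones are called \emph{lattices}. If $\Gamma=\Z$, then $\Ocal$ is Noetherian and every body is a lattice. Real bodies are compact convex sets symmetric about the origin. Over $\R$ and $\C$, the set $\trop^\circ(C)$ is the amoeba of $C$, up to sign.

\subsection{The entropy vector of a body}

For $J\subset[n]$, let $\Delta_J$ be the supremum of $|\det X_J|$ over all $|J|\times n$ matrices $X$ with rows in $C$. Here $X_J$ is the submatrix on the columns $J$, and $\Delta_\varnothing=1$.

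\begin{definition}\label{def:entropy}
The \emph{entropy vector} $h(C)$ has entries $h_J:=-\log D_J$, where
\[
D_J:=\Delta_J\quad\text{if $K$ is non-Archimedean},\qquad D_J:=\Delta_J/|J|!\quad\text{if }K=\R,\C.
\]
\end{definition}

For a lattice with basis matrix $A$, the Cauchy--Binet formula gives $h_J=\min_I\val(\det A_{I\times J})$, which is the entropy vector of \cite{EM22,EM25}. The factorial comes from the volume of a cross-polytope; see Section~\ref{sec:volume}. We have $h_J<\infty$ exactly when the span of $C$ projects onto $K^J$. Such sets $J$ include all singletons, are closed under taking subsets, and have size at most the rank of $C$.

The next objects were introduced for lattices in \cite{EM22,EM25}.

\begin{definition}\label{def:Sigma}
Let $h:2^{[n]}\to\Rbar$ be such that the sets $J$ with $h_J<\infty$ cover $[n]$. Its \emph{entropy polynomial} is
\[
\varphi_h(v):=\max_{J\subset[n]}(v_J-h_J),\qquad v_J:=\sum_{j\in J}v_j.
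\]
A set $J$ attaining the maximum is a \emph{maximizer} at $v$. We put
\[
|\Sigma_h|:=\{v\in\R^n:\text{every $j\in[n]$ lies in a maximizer at } v\}.
\]
This is the support of a subcomplex of the subdivision of $\R^n$ induced by $\varphi_h$. For $h=h(C)$ we denote it by $|\Sigma_C|$, and its closure in $\Rbar^n$ by $|\overline\Sigma_C|$. In this case, for $J\subsetneq[n]$ with $h_J<\infty$, let $u_J\in\Rbar^n$ have entries $u_{J,j}=h_{Jj}-h_J$ for $j\notin J$ and $u_{J,j}=\infty$ for $j\in J$. These vectors generate the tropical semimodule
\[
S_C:=\Big\{\min_J(\mu_J\one+u_J):\ \mu_J\in[0,\infty]\Big\}.
\]
\end{definition}

El Maazouz proved that $\trop(L)=|\overline\Sigma_L|=S_L$ for lattices $L$ over the complex generalized Puiseux series \cite[Theorems 1.10 and 1.12]{EM25}. He also remarked that the first equality holds up to closure over $\C\{\!\{t\}\!\}$ and $\overline\Q_p$. His proof uses the ultrametric inequality and an infinite residue field, so it applies to no local field. In fact the conclusion fails there.

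\begin{example}\label{ex:padic}
Let $K=\Q_2$ and let $L\subset K^6$ be generated by the rows of
\[
\begin{bmatrix}1&1&1&1&0&2\\0&1&2&3&1&1\end{bmatrix}.
\]
All singletons are maximizers at the origin, so $0\in|\Sigma_L|$. But every vector of $L$ has an entry divisible by $4$, so the origin is at distance at least $2$ from $\trop^\circ(L)$.
\end{example}

\begin{example}\label{ex:real}
Let $\lambda=1+\sqrt2$ and $s=\log\lambda$. The parallelogram $C\subset\R^2$ with vertices $\pm(1,1)$ and $\pm(\lambda^2,1)$ has $h_1=-2s$, $h_2=0$ and $h_{12}=-s$. The set $|\Sigma_C|$ is the segment from $(-2s,0)$ to $(-s,s)$ together with the quadrant $(-s,s)+\R^2_{\geq0}$. The point $0=\val(1,1)$ is at distance $s$ from it.
\end{example}

\subsection{Main results}

Both examples turn out to be the worst possible in their dimension. Let
\[
\lambda_n:=\frac{n+\sqrt{n^2+4n-4}}{2}
\]
be the positive root of $\lambda^2=n\lambda+n-1$, so that $n\leq\lambda_n<n+1$. Define
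\[
\delta(K,n):=\begin{cases}
\log\lambda_n&\text{if }K=\R,\C,\\
\min\{d\in\Z_{\geq0}: n<q^d(q+1)\}&\text{if $\Gamma=\Z$ and $|\kappa|=q<\infty$},\\
0&\text{in all other cases.}
\end{cases}
\]

\begin{theorem}\label{thm:A}
Every body $C\subset K^n$ satisfies
\[
\dist\big(\trop^\circ(C),\ |\Sigma_C|\cap\widehat\Gamma^n\big)\leq\delta(K,n),
\]
and for every $K$ and $n$ some body attains equality. The inequality also holds with $S_C$ in place of $|\Sigma_C|$.
\end{theorem}

Propositions~\ref{prop:toSigma} and~\ref{prop:fromSigma} give finer one-sided estimates, in which the error depends on the rank or is shared unevenly among the coordinates. For lattices we can also say which points are attained. Recall that the characteristic polynomial of a matroid $M$ on $[n]$ is $\chi_M(z)=\sum_{I\subset[n]}(-1)^{|I|}z^{\operatorname{rk}M-\operatorname{rk}I}$.

\begin{theorem}\label{thm:B}
Let $K$ be non-Archimedean and let $L\subset K^n$ be a lattice.
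\begin{enumerate}
\item We have $|\overline\Sigma_L|=S_L$ and $\trop(L)\subseteq|\overline\Sigma_L|\cap\Gamma_\infty^n$. The inclusion is an equality for all lattices in $K^n$ if and only if $n\leq|\kappa|$.
\item For $v\in\Gamma^n$, the maximizers at $v$ of largest size are the bases of a matroid $M_v$. If $|\kappa|=q<\infty$, then $v\in\trop(L)$ if and only if $\chi_{M_v}(q)\neq0$.
\end{enumerate}
\end{theorem}

Taking $\Gamma=\R$ and $\kappa=\C$ in part (1) recovers the equalities of \cite{EM25}.

\begin{remark}
The main new content is Theorem~\ref{thm:A} in the first two cases of $\delta(K,n)$. Passing from \cite{EM25} to other infinite residue fields is routine. Theorem~\ref{thm:B}(2) applies the counting argument of Crapo and Rota \cite{CR70}; for full-rank lattices over local fields, a membership test also follows from the tail formula of \cite{EM22} by inclusion--exclusion.
\end{remark}

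\begin{remark}
Over $\R$ and $\C$, an error of order $\log n$ is unavoidable for \emph{any} set built from the entropy vector. Indeed, let $C$ be generated by $e_1,\dots,e_n$ and $C'$ by $e_1,\dots,e_n,\one$. Both systems are totally unimodular, so all $\Delta_J$ equal $1$ for both bodies. Yet $0\in\trop(C')$ is at distance $\log n$ from $\trop^\circ(C)$. Hence any rule errs by at least $\frac12\log n$ on one of them. Our constant is optimal for $|\Sigma_C|$; we do not determine the optimum over all rules.
\end{remark}

\subsection{Amoebas of polydisks and linear spaces}

Let $A(t)$ be an $r\times n$ matrix of convergent complex Puiseux series, of rank $r$ and with no zero column. Let $L$ be the lattice generated by its rows, and let $\mathbb D\subset\C$ be the closed unit disk. For small $t>0$, let $\mathcal A_t\subset\R^n$ be the image of $\mathbb D^rA(t)\cap(\C^\times)^n$ under $z\mapsto(\log_t|z_j|)_j$. Convergence of $\mathcal A_t$ to $|\Sigma_L|$ is stated in \cite[Corollary 1.16]{EM25}. We obtain its rate.

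\begin{corollary}\label{cor:rate}
As $t\to0^+$ we have $\dist(\mathcal A_t,|\Sigma_L|)=O(1/|\log t|)$, and this order cannot be improved in general.
\end{corollary}

Avenda\~no, Kogan, Nisse and Rojas \cite{AKNR} bound the distance between the amoeba of a hypersurface and a tropical hypersurface, independently of the coefficients. Our method gives such a bound for linear spaces of any codimension.

\begin{corollary}\label{cor:linear}
Let $K=\R$ or $\C$, and let $V\subset K^n$ be an $r$-dimensional subspace lying in no coordinate hyperplane, with Pl\"ucker coordinates $p_B$. Put $h_B=\val(p_B)$ for $|B|=r$, and $h_B=\infty$ otherwise. Then
\[
\dist\big(\val(V)\cap\R^n,\ |\Sigma_h|\big)\leq\tfrac12\log n.
\]
For each $n\geq2$, there is a hyperplane for which the distance is at least $\frac12\log(n-1)$.
\end{corollary}

\section{A non-Archimedean plank theorem}\label{sec:plank}

To lift a point of $|\Sigma_C|$ to $C$, we must make several linear forms large at the same time. Over the reals, this is achieved by Ball's solution of the plank problem.

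\begin{theorem}[{\cite[Theorem $2'$]{Ball}}]\label{thm:Ball}
Let $(a_{ji})$ be a real $n\times n$ matrix with ones on the diagonal, and let $w_1,\dots,w_n\geq0$ have sum at most $1$. Then there is $y\in\R^n$ with $\sum_i|y_i|\leq1$ and $|\sum_ia_{ji}y_i|\geq w_j$ for all $j$.
\end{theorem}

The goal of this section is the following counterpart. Call a linear form over $\Ocal$ \emph{primitive} if one of its coefficients is a unit.

\begin{theorem}\label{thm:plank}
Suppose that $\Gamma=\Z$ and $|\kappa|=q<\infty$. Let $\ell_1,\dots,\ell_n$ be primitive linear forms on $\Ocal^m$, and let $d_1,\dots,d_n\geq0$ be integers with
\[
\sum_{j=1}^nq^{-d_j}<q+1.
\]
Then there is $y\in\Ocal^m$ with $\val(\ell_j(y))\leq d_j$ for all $j$.
\end{theorem}

The plank $\{\val(\ell_j)>d_j\}$ has density $q^{-d_j-1}$. So the theorem says that such planks cannot cover $\Ocal^m$ unless their total density is at least $1+1/q$, whereas the union bound gives only $1$. For $m\leq3$ and equal $d_j$, this is Landjev's bound for blocking sets in projective Hjelmslev planes \cite{Landjev}. Related coverings of $\Z^2$ are studied in \cite{CK}. We know of no earlier proof for general $m$.

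We use the polynomial method over a ramified extension. This idea is due to Arsovski \cite{Arsovski}, who applied it with roots of unity to the $p$-adic Kakeya problem; Salvatore \cite{Salvatore} replaced roots of unity by Lubin--Tate torsion points. The constant $q+1$ will come from the following lemma.

\begin{lemma}\label{lem:Frobenius}
Let $k$ be a field containing $\F_q$, and let $Q=q^d$ with $d\geq0$. The ideal of $k[Z_1,\dots,Z_m]$ generated by the polynomials $(Z_i^q-Z_i)^Q$ contains no nonzero homogeneous polynomial of degree less than $(q+1)Q$.
\end{lemma}

\begin{proof}
First let $Q=1$, and let $g\neq0$ be homogeneous of degree at most $q$. Its remainder on division by the $Z_i^q-Z_i$ is obtained by replacing each monomial $Z_i^q$, if present, by $Z_i$. Distinct monomials of $g$ stay distinct. So the remainder is nonzero, and $g$ is not in the ideal.

In general put $W_i=Z_i^Q$, so that the generators are $W_i^q-W_i$. The ring $k[Z]$ is free over $k[W]$, with basis the monomials $Z^\alpha$ with $0\leq\alpha_i<Q$. Let $g=\sum_\alpha Z^\alpha g_\alpha(W)$ be a homogeneous element of the ideal, of degree less than $(q+1)Q$. By freeness, each $g_\alpha$ lies in the ideal of $k[W]$ generated by the $W_i^q-W_i$. It is homogeneous of degree at most $q$ in $W$, so it vanishes by the first case.
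\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plank}]
Let $\varpi$ be a uniformizer, $d=\max_jd_j$ and $R=\Ocal/\varpi^{d+1}\Ocal$. The assertion depends only on the forms modulo $\varpi^{d+1}$, so we may assume that $K$ is complete.

We need the following facts from \cite[Theorems 1 and 2]{LT}. There is a commutative formal group law $F\in\Ocal[[X,Y]]$ with endomorphisms $[a]\in\Ocal[[X]]$, for $a\in\Ocal$, such that $F\equiv X+Y$ and $[a]\equiv aX$ modulo terms of degree at least two. These series make the maximal ideal of every finite extension of $K$ into an $\Ocal$-module. For a suitable finite extension $K'$, this module has an element $\tau$ with annihilator $\varpi^{d+1}\Ocal$. Let $\Ocal'$ and $\kappa'$ be the valuation ring and the residue field of $K'$. A bar will denote reduction to $\kappa'$.

\smallskip\noindent\textbf{Step 1: a grid in $\Ocal'$.}
For $a\in\Ocal$ set $\theta(a):=[a](\tau)/\tau\in\Ocal'$. Then $\theta$ induces an injection $R\to\Ocal'$, and $\overline{\theta(a)}=\bar a$. Let $\Theta$ be its image. Each element of $\F_q$ has $q^d$ lifts to $R$, so the monic polynomial
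\[
P(Z):=\prod_{a\in R}(Z-\theta(a))\qquad\text{satisfies}\qquad\overline P(Z)=(Z^q-Z)^{q^d}.
\]

\smallskip\noindent\textbf{Step 2: a series vanishing on the grid.}
Let $\Ocal'\langle Z\rangle$ be the ring of power series in $Z_1,\dots,Z_m$ over $\Ocal'$ whose coefficients tend to zero. Its elements can be evaluated on $(\Ocal')^m$ and reduced to $\kappa'[Z]$. Write $\ell_j(y)=\sum_ia_{ji}y_i$ and set
\[
G_j(Z):=\tau^{-1}\Big([a_{j1}](\tau Z_1)+_F\dots+_F[a_{jm}](\tau Z_m)\Big).
\]
This series has no constant term, its linear part is $\ell_j$, and its coefficients in degree $s$ are divisible by $\tau^{s-1}$. Hence $G_j\in\Ocal'\langle Z\rangle$ and $\overline G_j=\bar\ell_j$. The module axioms give
\[
G_j\big(\theta(y_1),\dots,\theta(y_m)\big)=\theta(\ell_j(y))\qquad\text{for all }y\in\Ocal^m.
\]
Suppose that the theorem fails. Then for each $y\in\Ocal^m$ there is $j$ with $\ell_j(y)\in\varpi^{d_j+1}\Ocal$. Therefore
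\[
G:=\prod_{j=1}^n\ \prod_{a\in\varpi^{d_j+1}R}\big(G_j-\theta(a)\big)
\]
vanishes on $\Theta^m$. The inner product has $q^{d-d_j}$ factors, and in each of them $\overline{\theta(a)}=0$. Thus
\[
\overline G=\prod_{j=1}^n\bar\ell_j^{\;q^{d-d_j}}.
\]
As the forms are primitive, $\overline G$ is a nonzero homogeneous polynomial. Its degree is $q^d\sum_jq^{-d_j}<(q+1)q^d$.

\smallskip\noindent\textbf{Step 3: division.}
We argue as in the Combinatorial Nullstellensatz \cite{Alon}. Write $G=\sum_\alpha c_\alpha Z^\alpha$, and let $\rho_\alpha\in\Ocal'[Z]$ be the remainder of $Z^\alpha$ on division by $P(Z_1),\dots,P(Z_m)$. It agrees with $Z^\alpha$ on $\Theta^m$ and has degree less than $|\Theta|$ in each variable. Since $c_\alpha\to0$, the sum $\rho=\sum_\alpha c_\alpha\rho_\alpha$ converges to a polynomial with the same degree bounds. This polynomial vanishes on $\Theta^m$, so $\rho=0$.

On the other hand, $\bar\rho$ is the remainder of $\overline G$ on division by $\overline P(Z_1),\dots,\overline P(Z_m)$. Hence $\overline G$ lies in the ideal generated by the $(Z_i^q-Z_i)^{q^d}$. This contradicts Lemma~\ref{lem:Frobenius}.
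\end{proof}

We now collect what is needed for each kind of field.

\begin{definition}\label{def:admissible}
A vector $d\in\R_{\geq0}^n$ is \emph{admissible} if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $K$ is non-Archimedean and $n\leq|\kappa|$;
\item $K$ is non-Archimedean, $\Gamma$ is dense, and all $d_j$ are positive;
\item $\Gamma=\Z$, $|\kappa|=q<\infty$, $d\in\Z^n$, and $\sum_jq^{-d_j}<q+1$;
\item $K=\R$ or $\C$, and $\sum_je^{-d_j}\leq1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:combine}
Let $d$ be admissible, let $v\in\Rbar^n$, and put $E=\{j:v_j<\infty\}$. Suppose that for each $j\in E$ we are given $x^{(j)}\in K^n$ with $\val(x^{(j)})\geq v$ and $\val(x^{(j)}_j)=v_j$. Then there is $y\in\B^{E}$ such that $x=\sum_{i\in E}y_ix^{(i)}$ satisfies $v\leq\val(x)\leq v+d$.
\end{proposition}

\begin{proof}
The coordinates outside $E$ vanish for every $y$, and deleting coordinates preserves admissibility. So we may assume $E=[n]$. Put $a_{ji}=x^{(i)}_j/x^{(j)}_j$ and $\ell_j(y)=\sum_ia_{ji}y_i$. Then $|a_{ji}|\leq1$ and $a_{jj}=1$, and for $y\in\B^n$ we have
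\[
\val(x_j)=v_j+\val(\ell_j(y))\geq v_j.
\]
It remains to find $y\in\B^n$ with $\val(\ell_j(y))\leq d_j$ for all $j$.

In case (a), the $n$ hyperplanes $\ker\bar\ell_j$ do not cover $\kappa^n$. This is standard for infinite $\kappa$, and for $|\kappa|=q$ their union has at most $1+q(q^{n-1}-1)<q^n$ points. Lift a point outside the union.

In case (b), choose $c\in\Ocal$ with $\val(c)>0$ so small that $n\val(c)$ is less than every $d_j$ and every positive $\val(a_{ji})$. Take $y_i=c^i$. In $\ell_j(y)$, the first term with a unit coefficient has strictly smaller valuation than all other terms. Hence $\val(\ell_j(y))\leq n\val(c)<d_j$.

Case (c) is Theorem~\ref{thm:plank}. In case (d), apply Theorem~\ref{thm:Ball} to the matrix $(\operatorname{Re}a_{ji})$ with $w_j=e^{-d_j}$. The resulting real vector $y$ satisfies $|\ell_j(y)|\geq|\operatorname{Re}\ell_j(y)|\geq e^{-d_j}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

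We bound the two halves of the Hausdorff distance separately, and then construct the extremal bodies.

\subsection{Two one-sided estimates}

For $h$ as in Definition~\ref{def:Sigma} and $v\in\R^n$, put
\[
T_J(v):=e^{v_J-h_J},\qquad g_j(v):=\varphi_h(v)-\max_{J\ni j}(v_J-h_J)\in\R_{\geq0}.
\]
Thus $v\in|\Sigma_h|$ if and only if the vector $g(v)$ is zero. The next lemma is a variant of the nearest point map onto a tropical linear space \cite{JSY}. It assumes no exchange property of $h$, which is what allows us to use it over $\R$ and $\C$.

\begin{lemma}\label{lem:raise}
For every $v\in\R^n$ there is $w\in|\Sigma_h|$ with $v\leq w\leq v+g(v)$. Consequently, if $h$ and $h'$ are finite on the same sets and differ there by at most $\varepsilon$, then $\dist(|\Sigma_h|,|\Sigma_{h'}|)\leq2\varepsilon$.
\end{lemma}

\begin{proof}
Replace $v$ by $v'=v+g_j(v)e_j$. The terms $v_J-h_J$ with $j\notin J$ are unchanged. Those with $j\in J$ weakly increase, and the largest of them becomes $\varphi_h(v)$. Hence $\varphi_h(v')=\varphi_h(v)$, $g_j(v')=0$ and $g(v')\leq g(v)$. Doing this for $j=1,\dots,n$ in turn produces $w$. For the second claim, at a point of $|\Sigma_{h'}|$ the functions $g_j$ of $h$ are at most $2\varepsilon$, and symmetrically.
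\end{proof}

The determinants enter through the following two lemmas. In both, $J\subset[n]$ has size $m$ and $j\notin J$.

\begin{lemma}\label{lem:Laplace}
Let $C$ be a body and $x\in C$. If $K=\R$ or $\C$, then
\[
|x_j|D_J\leq(m+1)D_{Jj}+\sum_{i\in J}|x_i|D_{Jj\setminus i}.
\]
If $K$ is non-Archimedean, then $|x_j|D_J$ is at most the largest of $D_{Jj}$ and the numbers $|x_i|D_{Jj\setminus i}$, $i\in J$.
\end{lemma}

\begin{proof}
Let $X$ have $m$ rows in $C$, and let $X'$ be $X$ with the extra row $x$. Expansion along this row gives
\[
\det X'_{Jj}=\pm x_j\det X_J+\sum_{i\in J}\pm x_i\det X_{Jj\setminus i}.
\]
Solve for $x_j\det X_J$, apply the triangle or the ultrametric inequality, and take the supremum over $X$. If $K=\R$ or $\C$, divide by $m!$.
\end{proof}

\begin{lemma}\label{lem:Cramer}
Let $C$ be a lattice, or a body over $\R$ or $\C$. If $h_{Jj}<\infty$, then there is $x\in C$ with $\val(x)\geq u_J$ and $\val(x_j)=u_{J,j}$.
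\end{lemma}

\begin{proof}
As in Auerbach's lemma, we maximize a determinant. Under our hypotheses all the suprema $\Delta_I$ are attained. Choose $X$ with rows $x^{(0)},\dots,x^{(m)}\in C$ and $|\det X_{Jj}|=\Delta_{Jj}$. Choose $c\in K$ with $|c|=\Delta_J$ in the non-Archimedean case and $|c|=(m+1)\Delta_J$ otherwise. Let $X^a$ be $X$ without the row $x^{(a)}$, and set
\[
x:=\sum_{a=0}^m\frac{(-1)^a\det X^a_J}{c}\,x^{(a)}.
\]
The coefficient vector lies in $\B^{m+1}$, so $x\in C$. Moreover $cx_i$ is the determinant formed by column $i$ of $X$ followed by the columns in $J$. Hence $x_i=0$ for $i\in J$. For $i\notin J$ we get $|x_i|\leq\Delta_{Ji}/|c|=D_{Ji}/D_J$, with equality when $i=j$.
\end{proof}

\begin{proposition}\label{prop:toSigma}
Let $C$ be a body of rank $r$ and let $v\in\trop^\circ(C)$. If $K$ is non-Archimedean, then $v\in|\Sigma_C|$. If $K=\R$ or $\C$, then $v$ is within $\log\lambda_r$ of $|\Sigma_C|$.
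\end{proposition}

\begin{proof}
Write $v=\val(x)$ with $x\in C$, so that $T_J(v)=D_J/\prod_{i\in J}|x_i|$. Divide the inequality of Lemma~\ref{lem:Laplace} by $\prod_{i\in Jj}|x_i|$. In the non-Archimedean case, this shows that for $j\notin J$ there is a set $I\ni j$ with $T_J(v)\leq T_I(v)$. So every $j$ lies in a maximizer.

In the Archimedean case it gives
\[
T_J(v)\leq(m+1)T_{Jj}(v)+\sum_{i\in J}T_{Jj\setminus i}(v).
\]
Put $\lambda=\lambda_r$ and $v'=v-(\log\lambda)\one$. Since $T_I(v')=\lambda^{-|I|}T_I(v)$, we obtain
\begin{equation}\label{eq:shifted}
T_J(v')\leq\lambda(m+1)T_{Jj}(v')+\sum_{i\in J}T_{Jj\setminus i}(v').
\end{equation}
Let $J$ be a maximizer at $v'$, so that $m\leq r$. If $j\in J$, then $g_j(v')=0$. If $j\notin J$, then each $T_I(v')$ on the right of \eqref{eq:shifted} is at most $e^{-g_j(v')}T_J(v')$. For $m\leq r-1$ this yields
\[
e^{g_j(v')}\leq\lambda r+r-1=\lambda^2.
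\]
For $m=r$ we have $T_{Jj}=0$, and it yields $e^{g_j(v')}\leq r\leq\lambda^2$. By Lemma~\ref{lem:raise}, there is $w\in|\Sigma_C|$ with $v'\leq w\leq v'+2(\log\lambda)\one$. This means that $\|w-v\|_\infty\leq\log\lambda$.
\end{proof}

\begin{proposition}\label{prop:fromSigma}
Every body satisfies $|\Sigma_C|\subseteq S_C$. Suppose that $C$ is a lattice, or a body over $\R$ or $\C$, and that $d$ is admissible. Then for every $v\in S_C\cap\Gamma_\infty^n$ there is $x\in C$ with $v\leq\val(x)\leq v+d$.
\end{proposition}

\begin{proof}
The inclusion is proved as in \cite{EM25}. For $v\in|\Sigma_C|$, put $\mu_J=\varphi_h(v)-(v_J-h_J)\geq0$. For $j\notin J$ we have
\[
\mu_J+u_{J,j}=v_j+\varphi_h(v)-(v_{Jj}-h_{Jj})\geq v_j,
\]
with equality when $Jj$ is a maximizer. Such a $J$ exists for each $j$, and it has $h_J<\infty$. Hence $v=\min_J(\mu_J\one+u_J)$.

Now let $v=\min_J(\mu_J\one+u_J)$ be any point of $S_C\cap\Gamma_\infty^n$, and let $v_j<\infty$. Choose $J$ with $\mu_J+u_{J,j}=v_j$. Then $j\notin J$, $h_{Jj}<\infty$, and $\mu_J$ is a nonnegative element of $\Gamma$. Multiply the vector of Lemma~\ref{lem:Cramer} by a scalar of valuation $\mu_J$. This gives $x^{(j)}\in C$ with $\val(x^{(j)})\geq\mu_J\one+u_J\geq v$ and $\val(x^{(j)}_j)=v_j$. Proposition~\ref{prop:combine} now provides $x\in C$.
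\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

\begin{proof}[Proof of the upper bound]
By Proposition~\ref{prop:toSigma}, every point of $\trop^\circ(C)$ is within $\delta(K,n)$ of $|\Sigma_C|\cap\widehat\Gamma^n$. Since $|\Sigma_C|\subseteq S_C$, both inequalities follow once we show that each $v\in S_C\cap\widehat\Gamma^n$ has distance at most $\delta(K,n)$ from $\trop^\circ(C)$.

If $K=\R$ or $\C$, apply Proposition~\ref{prop:fromSigma} with $d=(\log n)\one$, and recall that $n\leq\lambda_n$. If $\Gamma=\Z$, then $C$ is a lattice, and we apply it with $d=\delta(K,n)\one$. This vector is admissible by (a) or (c).

Finally, let $K$ be non-Archimedean with $\Gamma$ dense, and let $\varepsilon>0$. Finitely many vectors of $C$ suffice to approximate all the suprema $\Delta_J$. So there is a lattice $L\subseteq C$ with $h_J(C)\leq h_J(L)\leq h_J(C)+\varepsilon$ for all $J$. Write $v=\min_J(\mu_J\one+u_J(C))$, and choose $\mu'_J\in\Gamma_\infty$ with $\mu_J\leq\mu'_J\leq\mu_J+\varepsilon$. The point $v'=\min_J(\mu'_J\one+u_J(L))$ lies in $S_L\cap\Gamma^n$ and is within $2\varepsilon$ of $v$. Proposition~\ref{prop:fromSigma} with $d=\varepsilon\one$ gives a point of $\trop^\circ(L)$ within $3\varepsilon$ of $v$. Let $\varepsilon\to0$.
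\end{proof}

\begin{proof}[Proof of sharpness]
There is nothing to prove when $\delta(K,n)=0$.

Suppose that $\Gamma=\Z$, $|\kappa|=q$ and $d:=\delta(K,n)\geq1$. Then $n\geq q^d+q^{d-1}$. Consider the $q^d+q^{d-1}$ primitive forms
\begin{equation}\label{eq:forms}
y_1-ay_2\qquad\text{and}\qquad y_2-by_1,
\end{equation}
where $a$ and $b$ run over representatives of $\Ocal/\varpi^d\Ocal$ and of $\varpi\Ocal/\varpi^d\Ocal$, respectively. Repeat some of them to obtain $n$ forms, and let $L\subset K^n$ be the image of $\Ocal^2$ under these forms. We have $h_J\geq0$ for all $J$, with equality for singletons, so $0\in|\Sigma_L|$. For every $y\in\Ocal^2$, either $y_1\in\Ocal y_2$ or $y_2\in\varpi\Ocal y_1$. So one of the forms has valuation at least $d$ at $y$. Thus $0$ is at distance at least $d$ from $\trop^\circ(L)$.

Now let $K=\R$ or $\C$ and $n\geq2$. Put $\lambda=\lambda_n$ and $b=n\lambda$, and let $C$ be the body generated by
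\[
\one,\quad\one+be_1,\quad\dots,\quad\one+be_{n-1}.
\]
By multilinearity, each $\Delta_J$ is attained on these generators. Let $I\subset[n-1]$ have size $s$. The generators have exactly $s+1$ distinct projections to the coordinates in $In$, and these have determinant $\pm b^s$. The projections of the last $n-1$ generators to the coordinates in $[n-1]$ have determinant $b^{n-2}(b+n-1)$. Hence
\begin{equation}\label{eq:extremal}
D_{In}=\frac{b^s}{(s+1)!},\qquad\frac{D_{[n-1]}}{D_{[n]}}\geq\frac{n(b+n-1)}{b}=\frac{n\lambda+n-1}{\lambda}=\lambda.
\end{equation}
Let $\|w\|_\infty<\log\lambda$. If $i\in[n-1]\setminus I$, then $s+2\leq n$ and
\[
\frac{T_{Iin}(w)}{T_{In}(w)}=\frac{e^{w_i}b}{s+2}>\frac{b}{\lambda n}=1.
\]
Also $T_{[n-1]}(w)/T_{[n]}(w)\geq e^{-w_n}\lambda>1$. So no maximizer at $w$ contains $n$, and $w\notin|\Sigma_C|$. Thus the point $0=\val(\one)$ of $\trop^\circ(C)$ is at distance at least $\log\lambda$ from $|\Sigma_C|$.
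\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}
(1) We pass to infinite coordinates as in \cite{EM25}. The set $S_L$ is a continuous image of a power of $[0,\infty]$, so it is closed and contains $|\overline\Sigma_L|$. As $K$ is infinite, the span of $L$ contains a vector with no zero entry, and some nonzero multiple $z$ of it lies in $L$. Let $x\in L$. For small $c\neq0$ the vector $\val(x+cz)$ is finite, and it tends to $\val(x)$ as $c\to0$. So Proposition~\ref{prop:toSigma} gives
\[
\trop(L)\subseteq|\overline\Sigma_L|\cap\Gamma_\infty^n\subseteq S_L\cap\Gamma_\infty^n.
\]
If $n\leq|\kappa|$, then $d=0$ is admissible, and both inclusions are equalities by Proposition~\ref{prop:fromSigma}.

In particular $|\overline\Sigma_L|=S_L$ when $\Gamma=\R$ and $\kappa$ is infinite. Every $K$ has an extension of this kind: adjoin a variable of valuation $\gamma$ for each $\gamma\in\R$, with the Gauss valuation. Extending scalars does not change $h(L)$, so $|\overline\Sigma_L|=S_L$ in general.

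If $n>|\kappa|$, replace the forms \eqref{eq:forms} by $y_2$ and the $y_1-ay_2$, where $a$ runs over representatives of $\kappa$. At each $y\in\Ocal^2$ one of them has positive valuation. So the resulting lattice has $0\in|\Sigma_L|\setminus\trop(L)$.

(2) After rescaling the coordinates we may assume $v=0$. Let $W\subset\kappa^n$ be the image of $L\cap\Ocal^n$. Then $0\in\trop(L)$ if and only if $W$ contains a vector with no zero entry. By the Smith normal form, there are a matrix $B\in\mathrm{GL}_n(\Ocal)$ with rows $b_i$, and scalars with $\val(a_1)\leq\dots\leq\val(a_r)$, such that $a_1b_1,\dots,a_rb_r$ is a basis of $L$. Let $s$ be the number of $i$ with $\val(a_i)\leq0$. Then $\bar b_1,\dots,\bar b_s$ is a basis of $W$, and
\[
h_J=\min_{I\subset[r],\ |I|=|J|}\Big(\sum_{i\in I}\val(a_i)+\val(\det B_{I\times J})\Big)\geq\sum_{i\leq s}\val(a_i).
\]
Equality forces $I\subset[s]$, and hence $|J|\leq s$. For $|J|=s$, it holds exactly when $\det B_{[s]\times J}$ is a unit, and such sets $J$ exist. So the largest maximizers at $0$ are the bases of the matroid of the coordinate functions on $W$. If $|\kappa|=q$, exactly $q^{s-\operatorname{rk}I}$ vectors of $W$ vanish on a given $I\subset[n]$. By inclusion--exclusion, $\chi_{M_v}(q)$ counts the vectors of $W$ with no zero entry.
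\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Put $s=|\log t|$ and $C_t=\mathbb D^rA(t)$. For small $t$ this is a complex body, and $\mathcal A_t=s^{-1}\trop^\circ(C_t)$. For $|J|\leq r$, let $a_J(t)=\max_I|\det A(t)_{I\times J}|$. The rows of $A(t)$ lie in $C_t$, and together with the Cauchy--Binet formula this gives
\[
a_J(t)/r!\leq D_J(C_t)\leq2^ra_J(t).
\]
A nonzero convergent Puiseux series $f$ satisfies $-\log|f(t)|=s\val(f)+O(1)$. So for small $t$, the vectors $s^{-1}h(C_t)$ and $h(L)$ are finite on the same sets and differ there by $O(1/s)$. Since $|\Sigma_{h/s}|=s^{-1}|\Sigma_h|$, Theorem~\ref{thm:A} and Lemma~\ref{lem:raise} give the bound. For the $1\times1$ matrix $A=[2]$, the distance equals $(\log2)/s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
For $p_B\neq0$ and $i\in B$, let $z^{B,i}\in V$ be the vector equal to $1$ at $i$ and to $0$ on $B\setminus i$. By Cramer's rule, $|z^{B,i}_j|=|p_{Bj\setminus i}/p_B|$ for $j\notin B$.

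Let $v=\val(x)\in\R^n$ with $x\in V$, and let $B$ be a maximizer at $v$. From $x=\sum_{i\in B}x_iz^{B,i}$ we get $T_B(v)\leq\sum_{i\in B}T_{Bj\setminus i}(v)$ for $j\notin B$. Hence $g_j(v)\leq\log r$ for all $j$, and $|\Sigma_h|$ meets $v+[0,\log r]^n$ by Lemma~\ref{lem:raise}.

Conversely, let $v\in|\Sigma_h|$. For each $j$, take a maximizer $B\ni j$ and set $x^{(j)}=e^{-v_j}z^{B,j}$. The inequalities $T_{Bi\setminus j}(v)\leq T_B(v)$ for $i\notin B$ show that $\val(x^{(j)})\geq v$, with equality at $j$. By Proposition~\ref{prop:combine}, the set $\val(V)$ meets $v+[0,\log n]^n$.

Both sets are invariant under translation by $\R\one$, so the two cubes may be centered at $v$. This proves the bound. For the hyperplane $x_n=x_1+\dots+x_{n-1}$, the set $|\Sigma_h|$ consists of the points whose smallest coordinate occurs at least twice. Its distance from $\val(1,\dots,1,n-1)$ is $\frac12\log(n-1)$.
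\end{proof}

\section{Beyond determinants}\label{sec:volume}

Over a non-Archimedean local field, $-h_J(L)$ is the logarithm of the Haar measure of the projection $\pi_J(L)\subset K^J$, to base $q$ \cite{EM22}. For a real body, this suggests a second entropy vector:
\[
h^{\vol}_J:=-\log V_J,\qquad V_J:=2^{-|J|}\vol_{|J|}(\pi_J(C)),\qquad V_\varnothing:=1.
\]
The number $D_J$ is the largest volume, normalized in the same way, of a cross-polytope centered at $0$ inside $\pi_J(C)$. The ratio $V_J/D_J$ can be exponentially large in $|J|$, so Lemma~\ref{lem:raise} does not transfer our bounds from one vector to the other. Nevertheless the optimal constant is the same.

\begin{theorem}\label{thm:volume}
For $K=\R$, Theorem~\ref{thm:A} holds, with the same sharp constant $\log\lambda_n$, when $|\Sigma_C|$ and $S_C$ are defined from $h^{\vol}$.
\end{theorem}

\begin{proof}
The vectors $h^{\vol}$ and $h(C)$ are finite on the same sets. Beyond this, the proof of the upper bound used the entropy vector only through Lemmas~\ref{lem:Laplace} and~\ref{lem:Cramer}. We prove both with $V$ in place of $D$. Let $|J|=m$ and $j\notin J$.

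\smallskip\noindent\textbf{Step 1: Lemma~\ref{lem:Laplace}.}
Let $P=\pi_{Jj}(C)$. For $z\in\R^{Jj}$, put
\[
\beta(z):=\lim_{\varepsilon\to0^+}\frac{\vol_{m+1}(P+\varepsilon[-z,z])-\vol_{m+1}(P)}{2^{m+1}\varepsilon}.
\]
This is a constant multiple of the mixed volume of $P,\dots,P,[-z,z]$. Mixed volumes are monotone and Minkowski linear in each argument \cite[Section 5.1]{Schneider}, so $\beta$ is a seminorm. By Fubini's theorem, $\beta(e_i)=V_{Jj\setminus i}$ for $i\in Jj$. If $z\in P$, then $P+\varepsilon[-z,z]\subseteq(1+\varepsilon)P$, and so $\beta(z)\leq(m+1)V_{Jj}$. For $x\in C$, applying $\beta$ to $x_je_j=\pi_{Jj}(x)-\sum_{i\in J}x_ie_i$ gives
\[
|x_j|V_J\leq(m+1)V_{Jj}+\sum_{i\in J}|x_i|V_{Jj\setminus i}.
\]

\smallskip\noindent\textbf{Step 2: Lemma~\ref{lem:Cramer}.}
Assume $V_{Jj}>0$, so that $V_J>0$. We average the fibers $C_y=C\cap\pi_J^{-1}(y)$, as in the construction of fiber polytopes \cite{BS}. For a linear form $\xi$ on $\R^n$, put
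\[
N(\xi):=\frac{1}{\vol_m(\pi_J(C))}\int_{\pi_J(C)}\frac12\Big(\max_{C_y}\xi-\min_{C_y}\xi\Big)\,dy.
\]
For $J=\varnothing$ this means $N(\xi)=\max_C\xi$. Then $N$ is a seminorm, and $N(\xi)\leq\max_C\xi$. On the coordinate forms $\xi_i$ we have $N(\xi_i)=0$ for $i\in J$, and $N(\xi_i)=V_{Ji}/V_J$ for $i\notin J$ by Fubini's theorem.

The Hahn--Banach theorem gives $x\in\R^n$ with $x_j=N(\xi_j)$ and $|\xi(x)|\leq N(\xi)$ for all $\xi$. No linear form separates $x$ from $C$, so $x\in C$. Taking $\xi=\xi_i$ shows that $\val(x)\geq u_J$, with equality at $j$.

\smallskip\noindent\textbf{Step 3: sharpness.}
Let $C$ be the extremal real body of Section~\ref{sec:proofA}. Each projection $\pi_{In}(C)$ is a cross-polytope, so $V_{In}=D_{In}$. Moreover $V_{[n-1]}\geq D_{[n-1]}$. Hence \eqref{eq:extremal} holds for $V$, and the rest of that argument is unchanged.
\end{proof}

\end{document}
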